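\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}

\title{A short proof of the far-field asymptotics of steady Navier--Stokes flows around a rotating two-dimensional body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hishida and Kyed proved that a small steady Navier--Stokes flow around a rotating planar body, decaying like $|x|^{-1}$, is asymptotic to the circular flow $Mx^\perp/(4\pi|x|^2)$, where $M$ is the total torque. We give an elementary proof that needs no smallness. Duhamel's formula shows that the velocity differs from its angular mean by $O(|x|^{-2})$. The balance of angular momentum then determines the mean by a single integration.
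\end{abstract}

\section{Introduction and the main result}

Let a viscous incompressible fluid fill the plane outside a rigid body. If the body is at rest, the far field of a steady flow is hard to describe, because the Stokes fundamental solution grows logarithmically. This is the source of the Stokes paradox \cite{CF}. A translation of the body removes the obstruction and leads to the Oseen theory \cite[Chapter XII]{G-b}.

We are concerned with a body that rotates with angular velocity $a\neq0$, so that by time $t$ it has been turned by
\[
Q(t):=\begin{pmatrix}\cos at&-\sin at\\ \sin at&\cos at\end{pmatrix}.
\]
Seen from the body, the fluid occupies a fixed exterior domain $\Omega\subset\R^2$. A flow that is steady in this frame has velocity $u$ and pressure $p$ satisfying
\begin{equation}\label{NS}
-\Delta u-a(x^\perp\cdot\nabla u-u^\perp)+\nabla p+u\cdot\nabla u=f,\qquad \Div u=0\qquad\text{in }\Omega,
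\end{equation}
where $x^\perp:=(-x_2,x_1)^\top$ and $f$ is the external force. Let $\nu$ be the unit normal pointing out of $\Omega$. The only condition on the boundary will be
\begin{equation}\label{flux}
\int_{\partial\Omega}\nu\cdot u\,d\sigma=0,
\end{equation}
which holds in the no-slip case $u|_{\partial\Omega}=ax^\perp$. The total torque is
\begin{equation}\label{torque}
M:=\int_{\partial\Omega}x^\perp\cdot S\nu\,d\sigma+\int_\Omega x^\perp\cdot f\,dx,
\qquad S:=\nabla u+(\nabla u)^\top-pI+a\,u\otimes x^\perp-u\otimes u.
\end{equation}

Hishida \cite{Hi} showed for the linearized problem that rotation also resolves the Stokes paradox, and that the far field is the circular flow $x^\perp/(4\pi|x|^2)$ multiplied by the torque. Higaki, Maekawa and Nakahara \cite{HMN} constructed solutions of \eqref{NS} with this behavior for small $a$ and $f$. Gallagher, Higaki and Maekawa \cite{GHM} obtained solutions outside a disk for every $a\ne0$.

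Hishida and Kyed \cite[Theorem 1.1]{HK} then proved that the circular profile does not depend on how the solution is constructed. Given $\delta\in(0,1/2)$ and a radius $R>e$ enclosing the body, they derive \eqref{structure} below whenever the quantities
\begin{equation}\label{four}
\sup_{|x|\ge R}|x||u|,\qquad \sup_{|x|\ge R}|x|^{3+\delta}|f|,\qquad |M|,\qquad
\sup_{R<|x|<2R}\big(|u|+|\nabla u|+|\nabla^2u|+|p|\big),
\end{equation}
multiplied by weights depending on $|a|$, lie below thresholds $\kappa(\delta)$ (for the first two) and $\mu(\delta,R)$ (for the last two). Their proof, the only one we know of, estimates the time-periodic Stokes fundamental solution by means of Bessel functions, the Marcinkiewicz multiplier theorem and transference. It then constructs a second, faster decaying solution by a fixed point argument, and identifies it with the given remainder by a uniqueness argument in Lorentz spaces. Both of these last steps require smallness.

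Our purpose is to give a direct proof. It has two steps.
\begin{enumerate}
\item In the inertial frame, the flow passes through all rotated copies of $u$ during one revolution. By Duhamel's formula, the velocity at a distant point changes only by $O(|x|^{-2})$ in a bounded time. Hence $u$ is rotationally symmetric up to $O(|x|^{-2})$.
\item The balance of angular momentum is a first order ordinary differential equation for the angular mean of $u$. Its nonlinear term is quadratic in the non-symmetric part, and so is negligible by the first step.
\end{enumerate}
Both steps are applied to the given solution, and its size plays no role.

Several ingredients come from earlier work. The passage to the inertial frame goes back to Galdi \cite{G03}. The faster decay of the oscillating part of a time-periodic flow is used in \cite{G13,Ky,EK} and is central to \cite{HK}; Lemma \ref{lem-time} is an elementary version of this principle. The Oseen kernel is applied to related far-field problems in \cite{KMT,Hi,HMN}, and estimating its differences is the classical way to prove H\"older continuity of Stokes flows; see \cite{OP}. The splitting into radial and non-radial parts is used for the existence theory in \cite{GHM}, and conservation of torque is used in \cite{Hi,HK}. What we add is the combination of the two steps above, which makes the construction of a second solution unnecessary.

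\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be an exterior domain with $C^2$-boundary, $a\in\R\setminus\{0\}$ and $\delta\in(0,1]$. Let $\{u,p\}\in H^1_{loc}(\overline\Omega)\times L^2_{loc}(\overline\Omega)$ satisfy \eqref{NS} and \eqref{flux} with $f\in L^2_{loc}(\overline\Omega)$. If
\begin{equation}\label{decay}
u(x)=O(|x|^{-1}),\qquad f(x)=O(|x|^{-(3+\delta)})\qquad\text{as }|x|\to\infty,
\end{equation}
then
\begin{equation}\label{structure}
u(x)=M\frac{x^\perp}{4\pi|x|^2}+O(|x|^{-(1+\delta)})\qquad\text{as }|x|\to\infty.
\end{equation}
\end{thm}

As in \cite{HK}, the boundary integral in \eqref{torque} is the pairing of $x^\perp$ with the normal trace $S\nu\in H^{-1/2}(\partial\Omega)$. This trace exists because $S$ and $\Div S$ belong to $L^2_{loc}(\overline\Omega)$.

Condition \eqref{decay} asks only that the first two quantities in \eqref{four} be finite. Theorem \ref{main} therefore contains \cite[Theorem 1.1]{HK}, with any choice of $\kappa$ and $\mu$. A few more lines show that even $u(x)\to0$ is enough; see Remark \ref{rem-weak}. The linear estimates of \cite{HK} also track the singular dependence of the constants on $a$. We do not need this information and do not reprove it.

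Section \ref{sec-stokes} treats the nonstationary Stokes system. Section \ref{sec-linear} transfers the result to the rotating frame, and Section \ref{sec-proof} contains the proof of Theorem \ref{main}.

\section{Stokes system}\label{sec-stokes}

Repeated indices are summed, and $*$ is convolution in $\R^2$. We write $\nabla^\perp:=(-\partial_2,\partial_1)^\top$, $\rot v:=\nabla^\perp\cdot v$ and $(\Div F)_i:=\partial_jF_{ij}$. We also set
\[
\wt{x}:=1+|x|,\qquad k_j(x):=|x|^{-1}\wt{x}^{-1-j}\quad(j=0,1).
\]
Note that $k_1\in L^1(\R^2)$.

\subsection{The Oseen kernel}

Let $G_s(x):=(4\pi s)^{-1}e^{-|x|^2/4s}$ be the heat kernel. The Oseen kernel is the matrix
\[
K_s:=-\int_s^\infty\nabla^\perp\otimes\nabla^\perp G_\tau\,d\tau\quad(s>0),
\]
and we put $K_s:=0$ for $s\le0$. Since $\Delta G_\tau=\partial_\tau G_\tau$, we have
\begin{equation}\label{K-id}
\partial_i(K_s)_{il}=0,\qquad \nabla^\perp_i(K_s)_{il}=\nabla^\perp_lG_s\qquad(s>0).
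\end{equation}

\begin{lem}\label{lem-kernel}
Let $\per>0$ and $j\in\{0,1\}$. There is $C=C(\per)$ such that
\[
\int_0^\infty|\nabla^jK_s(x)-\nabla^jK_{s-t}(x)|\,ds\le Ck_j(x)\qquad(0\le t\le\per,\ x\ne0).
\]
In particular, $\int_0^\per|\nabla^jK_s(x)|\,ds\le Ck_j(x)$.
\end{lem}

\begin{proof}
Put $b(s):=(|x|^2+s)^{-1-j/2}$. The Gaussian satisfies
\[
|\nabla^{j+2}G_\tau(x)|\le C(|x|^2+\tau)^{-2-j/2}\le-Cb'(\tau).
\]
Integration in $\tau$ shows that the integrand in the lemma is at most $Cb(s)$ for $s\le t$, and at most $C\big(b(s-t)-b(s)\big)$ for $s>t$. The integral of $b(s-t)-b(s)$ over $(t,\infty)$ telescopes to $\int_0^tb\,ds$. It is thus enough to estimate $\int_0^\per b\,ds$. This is at most $\per|x|^{-2-j}$. It is also at most $2\sqrt\per\,|x|^{-1}$ if $j=0$, and at most $2|x|^{-1}$ if $j=1$.
\end{proof}

\begin{lem}\label{lem-conv}
We have $k_0*\wt{\cdot}^{-3}+k_1*\wt{\cdot}^{-2}\le C\wt{\cdot}^{-2}$.
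\end{lem}

\begin{proof}
In $\int k_j(y)\wt{x-y}^{j-3}\,dy$, the disk $|y|\le1$ contributes at most $C\wt{x}^{-2}$. Outside this disk $k_j(y)\le2\wt{y}^{-2-j}$. Both cases therefore reduce to the following estimate, obtained by separating $|z|\ge|x|/2$ from $|z|<|x|/2$:
\[
\int_{\R^2}\wt{z}^{-2}\wt{x-z}^{-3}\,dz
\le C\wt{x}^{-2}\int_{\R^2}\wt{x-z}^{-3}\,dz+C\wt{x}^{-3}\int_{|z|<|x|/2}\wt{z}^{-2}\,dz
\le C\wt{x}^{-2}.\qedhere
\]
\end{proof}

\subsection{Nonstationary Stokes system}

Consider, in the sense of distributions,
\begin{equation}\label{stokes}
\partial_tv-\Delta v+\nabla\pi=h+\Div H,\qquad\Div v=0\qquad\text{in }\R\times\R^2.
\end{equation}

\begin{lem}\label{lem-time}
Let $v$ be a bounded continuous solution of \eqref{stokes} with $v(t,x)\to0$ as $|x|\to\infty$ for every $t$. Suppose that
\[
|h(t,x)|\le A\wt{x}^{-3},\qquad |H(t,x)|\le\phi(x),
\]
where $\phi$ is bounded and tends to zero at infinity. Then, for $0\le t\le\per$,
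\begin{equation}\label{time-est}
|v(t,x)-v(0,x)|\le C(\per)\big(A\wt{x}^{-2}+(k_1*\phi)(x)\big).
\end{equation}
\end{lem}

\begin{proof}
Write $(\nabla K*H)_i:=\partial_jK_{il}*H_{lj}$. For $t>-N$ we have Duhamel's formula
\begin{equation}\label{duhamel}
v(t)=G_{t+N}*v(-N)+\int_0^{t+N}\big\{K_s*h(t-s)+\nabla K_s*H(t-s)\big\}\,ds.
\end{equation}
To check it, note that $\rot v$ solves the heat equation with source $\rot(h+\Div H)$. As $v$, $h$ and $H$ are bounded, this equation may be tested on $-N<\tau<t$ with $G_{t-\tau}*\zeta$, where $\zeta\in C_0^\infty(\R^2)$. This gives
\[
\rot v(t)=G_{t+N}*\rot v(-N)+\int_0^{t+N}G_s*\rot(h+\Div H)(t-s)\,ds.
\]
By \eqref{K-id}, the two sides of \eqref{duhamel} thus have the same curl and the same divergence, so their difference is harmonic. Both sides tend to zero at infinity: by Lemmas \ref{lem-kernel} and \ref{lem-conv} the integral is $O(\wt{x}^{-2}+k_1*\phi)$, and $k_1\in L^1(\R^2)$. Liouville's theorem now gives \eqref{duhamel}.

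Let $0\le t\le\per$ and $N>0$. Subtracting from \eqref{duhamel} the same formula at time $0$, and recalling that $K_{s-t}=0$ for $s\le t$, we get
\begin{align*}
v(t)-v(0)={}&(G_{t+N}-G_N)*v(-N)\\
&+\int_0^{t+N}\big\{(K_s-K_{s-t})*h(t-s)+\nabla(K_s-K_{s-t})*H(t-s)\big\}\,ds.
\end{align*}
The first term tends to zero as $N\to\infty$, because $\|G_{t+N}-G_N\|_{L^1}\le Ct/N$. By Lemma \ref{lem-kernel}, the integral is bounded by $C(A\,k_0*\wt{\cdot}^{-3}+k_1*\phi)$ uniformly in $N$. Lemma \ref{lem-conv} completes the proof.
\end{proof}

\section{Linear problem}\label{sec-linear}

Let $(r,\theta)$ be polar coordinates, $e_r:=x/r$ and $e_\theta:=x^\perp/r$. A bar over a scalar function denotes its mean in $\theta$. For a vector field $w=w_re_r+w_\theta e_\theta$ we set $\overline w:=\overline{w_r}\,e_r+\overline{w_\theta}\,e_\theta$. The polar components of $Q(t)w(Q(t)^\top x)$ are those of $w$ at $(r,\theta-at)$. Hence
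\begin{equation}\label{mean}
\overline w(x)=\frac1\per\int_0^\per Q(t)w(Q(t)^\top x)\,dt,\qquad\per:=\frac{2\pi}{|a|}.
\end{equation}
We consider, again in the sense of distributions,
\begin{equation}\label{linear}
Lw+\nabla q=g+\Div F,\qquad\Div w=0\qquad\text{in }\R^2,
\end{equation}
where $Lw:=-\Delta w-a(x^\perp\cdot\nabla w-w^\perp)$.

\begin{thm}\label{linear-thm}
Let $a\ne0$, and let $w$ be a continuous solution of \eqref{linear} that tends to zero at infinity. Suppose that $|g|\le A\wt{x}^{-3}$ and $|F|\le\phi$, where $\phi$ is bounded, radial and tends to zero at infinity. Then
\[
|w-\overline w|\le C(a)\big(A\wt{x}^{-2}+k_1*\phi\big).
\]
In particular, $w-\overline w=O(|x|^{-2})$ if $|F|\le C\wt{x}^{-2}$.
\end{thm}

\begin{proof}
With $y:=Q(t)^\top x$, put
\[
v(t,x):=Q(t)w(y),\quad \pi(t,x):=q(y),\quad h(t,x):=Q(t)g(y),\quad H(t,x):=Q(t)F(y)Q(t)^\top.
\]
Then $\partial_tv=-aQ(t)(y^\perp\cdot\nabla w-w^\perp)(y)$, so \eqref{linear} becomes \eqref{stokes}. Since the majorants of $g$ and $F$ are radial, they also bound $h$ and $H$. Thus Lemma \ref{lem-time} applies. Average \eqref{time-est} over $0\le t\le\per$, and use \eqref{mean} and $v(0)=w$. The last assertion follows from Lemma \ref{lem-conv}.
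\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\begin{proof}
Choose $R$ so that the disk $B_R:=\{|x|<R\}$ contains $\R^2\setminus\Omega$ and the bounds \eqref{decay} hold outside $B_R$. For $|x|>R$, the velocity $u$ is $C^1$ and $p$ is continuous. If the solution is not already assumed smooth, this follows from interior regularity for the Stokes system \cite[Section IV.4]{G-b}: a solution in $W^{1,s}_{loc}\times L^s_{loc}$ with right-hand side in $L^s_{loc}$, $1<s<\infty$, belongs to $W^{2,s}_{loc}\times W^{1,s}_{loc}$. As $u$ and $f$ are bounded for $|x|>R$, we may apply this with $s=2$ and then with $s=4$.

\medskip\noindent\emph{Step 1: the non-symmetric part.}
By \eqref{flux}, $u$ has zero flux through each circle $|x|=r>R$. Hence $\overline{u_r}=0$, and $u=\nabla^\perp\psi$ for $|x|>R$ with a stream function $\psi\in C^2$. Take a smooth function $\chi$ with $\chi=0$ for $|x|\le2R$ and $\chi=1$ for $|x|\ge3R$, and set
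\[
w:=\nabla^\perp(\chi\psi)=\chi u+\psi\nabla^\perp\chi,\qquad q:=\chi p.
\]
This pair solves \eqref{linear} with $F:=-w\otimes w$ and
\[
g:=\chi f+(Lw-\chi Lu)+p\nabla\chi+(w\cdot\nabla w-\chi u\cdot\nabla u).
\]
The second derivatives of $u$ cancel in $Lw-\chi Lu$, so $g-\chi f$ is continuous and supported in $2R\le|x|\le3R$. By \eqref{decay}, $|g|\le C\wt{x}^{-3}$ and $|F|\le C\wt{x}^{-2}$. Since $w=u$ for $|x|\ge3R$, Theorem \ref{linear-thm} gives
\begin{equation}\label{step1}
u=V(r)e_\theta+O(r^{-2}),\qquad V:=\overline{u_\theta}.
\end{equation}

\medskip\noindent\emph{Step 2: the angular mean.}
In terms of the tensor $S$ from \eqref{torque}, equation \eqref{NS} reads $\Div S=au^\perp-f$. The only non-symmetric term of $S$ is $a\,u\otimes x^\perp$, so $S_{21}-S_{12}=-a\,x\cdot u$. Therefore
\[
\Div(S^\top x^\perp)=x^\perp\cdot\Div S+S_{21}-S_{12}=-x^\perp\cdot f.
\]
Gauss' theorem in $\Omega\cap B_r$, together with \eqref{torque} and \eqref{decay}, yields
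\begin{equation}\label{balance}
\int_{|x|=r}x^\perp\cdot Se_r\,d\sigma=-M+\int_{|x|>r}x^\perp\cdot f\,dx=-M+O(r^{-\delta}).
\end{equation}
On the circle we have $x^\perp=re_\theta$ and
\[
e_\theta\cdot Se_r=r\,\partial_r\Big(\frac{u_\theta}{r}\Big)+\frac1r\,\partial_\theta u_r-u_ru_\theta.
\]
The left-hand side of \eqref{balance} thus equals $2\pi r^3(V/r)'-2\pi r^2\,\overline{u_ru_\theta}$. By $\overline{u_r}=0$ and \eqref{step1},
\[
\overline{u_ru_\theta}=\overline{u_r(u_\theta-V)}=O(r^{-4}).
\]
It follows that
\[
\Big(\frac Vr\Big)'=-\frac{M}{2\pi r^3}+O(r^{-3-\delta}).
\]
Since $V/r\to0$, integration from $r$ to $\infty$ gives $V=M/(4\pi r)+O(r^{-1-\delta})$. Inserting this into \eqref{step1} and using $\delta\le1$, we obtain \eqref{structure}.
\end{proof}

\begin{rem}\label{rem-weak}
\emph{Theorem \ref{main} remains true if $u(x)=O(|x|^{-1})$ is replaced by $u(x)\to0$.}

The rate was used only to derive \eqref{step1}, which can be recovered as follows. Since $w$ is solenoidal in $\R^2$ and vanishes near the origin, $\overline w=W(r)e_\theta$ with $W=0$ near $r=0$. As observed in \cite{GHM}, the field $\Div(\overline w\otimes\overline w)=-r^{-1}W^2e_r$ is a gradient. After changing $q$, we may therefore take $F:=\overline w\otimes\overline w-w\otimes w$. Put
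\[
m(x):=\max_{|y|=|x|}|w(y)-\overline w(y)|,\qquad \varepsilon(x):=2\max_{|y|=|x|}|w(y)|.
\]
Both functions are bounded and tend to zero at infinity. For every $\eta>0$ we thus have
\[
|F|\le\varepsilon m\le\eta m+C_\eta\wt{x}^{-2}.
\]
The bound in Theorem \ref{linear-thm} is radial, so that theorem and Lemma \ref{lem-conv} give
\[
m\le C'_\eta\wt{x}^{-2}+\mathcal Km,\qquad \mathcal Km:=C(a)\,\eta\,k_1*m.
\]
By $k_1\in L^1(\R^2)$ and Lemma \ref{lem-conv}, we can fix $\eta$ so small that $\mathcal K1\le\frac12$ and $\mathcal K\wt{\cdot}^{-2}\le\frac12\wt{\cdot}^{-2}$. Iterating $n$ times, we find $m\le2C'_\eta\wt{x}^{-2}+2^{-n}\sup m$. Letting $n\to\infty$ proves \eqref{step1}.
\end{rem}

\end{document}
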